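\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theor}{Theorem}
\newtheorem{defi}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\bpsi}{\overline{\psi}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\qed}{\hfill$\blacksquare$\par\bigskip}

\title{Grassmann-Berezin Calculus and Edge Correlations in Random Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove two theorems on the conjecture of Kahn, Grimmett and Winkler that
the edges of a random spanning forest are negatively correlated. The first
says that, in every weighted graph, the probability that two given edges
are both present is at most $54/53<1.019$ times the product of their
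probabilities. The best constant in the literature is about $1.6952$, due to
Purbhoo. We do not reach the conjectured constant $1$. The second theorem
settles a question of Purbhoo: the matrix and linear map to whose existence
he reduced the conjecture do not exist. Both proofs rest on a Berezin
integral in which the exclusion principle eliminates cycles.
\end{abstract}

\section{Introduction}

Two edges of a random spanning tree are never positively correlated. This
consequence of the matrix-tree theorem is equivalent to Rayleigh's
monotonicity law for electrical networks; see~\cite{FM}.
Kahn~\cite{Kahn} and Grimmett and Winkler~\cite{GW} conjectured the same for
a random spanning {\em forest} $F$, in which the number of trees is not
prescribed; see also~\cite{Pemantle,SW}. In its weighted form, the
conjecture says that
\begin{equation}
\Prob(e,f\in F)\le\Theta\;\Prob(e\in F)\,\Prob(f\in F)
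\label{conj}
\end{equation}
holds with $\Theta=1$ for all graphs, all positive weights and all edges
$e\ne f$. It has consequences for the percolation theory of the arboreal
gas~\cite{BCHS} and for the enumeration of forests~\cite{BCL}. It is known
for series-parallel graphs~\cite{SW,Wagner} and for complete graphs with
unit weights~\cite{Stark,Gupta}. For general graphs, the theory of
Lorentzian polynomials of Br\"and\'en and Huh~\cite{BH} gives $\Theta=2$;
see also~\cite{HSW}. Very recently Purbhoo~\cite{Purbhoo} proved the
conjecture for adjacent edges and obtained $\Theta\approx1.6952$ in general.
He also reduced the full conjecture to the existence of a certain matrix and
a certain stability preserving map, and left their existence open.

We prove (\ref{conj}) with $\Theta=54/53$, and with $\Theta=77/76$ for
unit weights. This falls short of the conjecture, which remains open. We
answer Purbhoo's existence question completely, in the negative.

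Our starting point is the idea with which Abdesselam~\cite{Abdesselam},
building on a trick of Brydges, proved theorems of the matrix-tree type. One
attaches to each edge a {\em difference} of anticommuting variables. Along
a cycle these differences telescope, so their product vanishes. Along a tree
they merge the variables of all its vertices. A quartic correction found by
Caracciolo, Jacobsen, Saleur, Sokal and Sportiello~\cite{CJSSS} then gives
every tree the weight one. In this formalism any linear combination of
vertex variables is as good as a vertex variable. We use this freedom in
each of the arguments of Sections 4 and 5.

Section 2 recalls, without proofs, the facts we need. In Section 3 we
derive by this method a determinantal formula for forests and the stability
of an associated polynomial. Both statements are in~\cite{Purbhoo}, and we
claim no novelty for them. Section 4 contains the correlation theorem. Its
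proof combines a four-point inequality, obtained by optimizing over a source
carried by the endpoints of $e$, with a three-point inequality obtained by
deletion and contraction. In Section 5 we show that stability and positivity
at the four endpoints cannot, by themselves, give any constant below
$27/25$. This answers Purbhoo's question, and shows that the bound of
Section 4 requires its second ingredient or some substitute for it.

\section{A review of Grassmann-Berezin calculus and stable polynomials}

Let $V$ be a finite set. We work in the complex algebra generated by
pairwise anticommuting variables $\psi_a,\bpsi_a$, for $a\in V$. Even
elements are central. Those without constant term are nilpotent, so their
exponentials are finite sums. For a matrix $M$ and a vector $c\in\R^V$ we
put
\[
\bpsi M\psi=\sum_{a,b}\bpsi_aM_{ab}\psi_b,\qquad
q_c=\bpsi\,cc^{\rm T}\psi
=\Big(\sum_ac_a\bpsi_a\Big)\Big(\sum_ac_a\psi_a\Big).
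\]
We write $\de_a$ for the standard basis vectors, and
$n_a=q_{\de_a}=\bpsi_a\psi_a$.

\begin{defi}
The Berezin integral $\int\Omega$ is the coefficient of
$\prod_{a\in V}n_a$ in $\Omega$.
\end{defi}

The following rules are standard; see~\cite{Abdesselam,CJSSS}.

\begin{prop}
\begin{enumerate}
\item[(a)] (Exclusion principle.) Every element of degree one has square
zero. In particular $q_c^2=0$.
\item[(b)] $\int e^{\bpsi M\psi}=\det M$.
\item[(c)] The integral is unchanged if the same linear substitution of
determinant one is applied to $\psi$ and to $\bpsi$.
\item[(d)] For $W\subset V$, one computes
$\int\Omega\prod_{a\notin W}n_a$ by setting the variables outside $W$ to
zero in $\Omega$ and integrating over those in $W$.
\end{enumerate}
\end{prop}

\begin{defi}
A polynomial with real coefficients is stable if it is identically zero, or
if it does not vanish when all its variables have positive imaginary part.
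It is multiaffine if it has degree at most one in each variable.
\end{defi}

\begin{prop}
\begin{enumerate}
\item[(a)] If $M$ is Hermitian and $M_1,\ldots,M_N$ are positive
semidefinite Hermitian, then $\det(M+\sum_sz_sM_s)$ is stable.
\item[(b)] Giving a real value to a variable preserves stability.
\item[(c)] If $u$ and $P$ are stable, so is
$u(\partial_1,\ldots,\partial_N)P$.
\item[(d)] A real multiaffine polynomial $P$ is stable if and only if all
its Rayleigh differences
$\Delta_{st}P=\partial_sP\,\partial_tP-P\,\partial_s\partial_tP$, $s\ne t$,
are nonnegative on $\R^N$.
\end{enumerate}
\end{prop}

Part (a) is~\cite[Proposition 2.4]{BB1}, and (b) follows from Hurwitz's
theorem. Part (c) is due to Lieb and Sokal~\cite{LS}; see also~\cite{BB2}.
Part (d) is~\cite[Theorem 5.6]{Branden}.

\section{A matrix-forest formula and its Rayleigh inequalities}

Let $G=(V,E)$ be a finite graph with a weight $w_g>0$ on each edge $g$.
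Parallel edges are allowed. Loops are always discarded, including those
created by identifying vertices. A {\em forest} is a set $F\subset E$
containing no cycle. Its {\em trees}, isolated vertices included, form a
partition $\pi_F$ of $V$. The random forest of $G$ has the law
\[
\Prob(F)=\frac1Z\prod_{g\in F}w_g,
\]
where $Z$ is the normalizing sum.

For a partition $\pi$ of $V$, a vector $c$ and a matrix $X$, we define a
vector and a matrix indexed by the blocks of $\pi$:
\[
c[\pi]_T=\sum_{a\in T}c_a,\qquad
X[\pi]_{TT'}=\sum_{a\in T,\ b\in T'}X_{ab}.
\]
To an edge $g$ with endpoints $a,b$ we attach
\[
q_g=(\bpsi_a-\bpsi_b)(\psi_a-\psi_b),\qquad \ph_g=q_g-n_an_b.
\]

\begin{lemma}
For any matrix $X$ and any $F\subset E$, the integral
\[
\int e^{\bpsi(I+X)\psi}\prod_{g\in F}\ph_g
\]
equals $\det(I+X[\pi_F])$ if $F$ is a forest, and is zero otherwise.
\end{lemma}

\noindent{\bf Proof :}
The exclusion principle gives $n_aq_g=n_an_b$. Hence
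$\ph_g=q_ge^{-n_a}$, where $a$ is {\em either} endpoint of $g$.

Suppose $F$ contains a cycle $a_0,a_1,\ldots,a_L=a_0$. Up to signs, the
integrand has the factors $\psi_{a_s}-\psi_{a_{s-1}}$, $1\le s\le L$. Their
sum is zero. Replacing the last one by minus the sum of the others leaves a
repeated factor in every term, so the integrand vanishes.

Suppose now that $F$ is a forest. Choose a root in each tree, and for each
edge take $a$ to be the endpoint farther from the root. Every vertex that is
not a root occurs exactly once, so the integrand is
\[
\exp\Big(\sum_{a\ {\rm root}}n_a+\bpsi X\psi\Big)\prod_{g\in F}q_g.
\]
Take as new variables those of the roots, together with the differences
between the variables of each other vertex and those of its parent. This
substitution is triangular with determinant one. By Proposition 1(d), the
product of the $q_g$ sets the differences to zero. Each variable is thereby
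replaced by that of its root. What remains is the integral of
Proposition 1(b) for the matrix $I+X[\pi_F]$.
\qed

For $c_1,\ldots,c_N\in\R^V$, we consider the mean Gram determinant
\[
\ga(c_1,\ldots,c_N)=
\Ex\,\big\|c_1[\pi_F]\wedge\cdots\wedge c_N[\pi_F]\big\|^2,
\]
with the value $1$ for the empty list. For example, $\ga(\de_a)=1$, and
$\ga(\de_a,\de_b)$ is the probability that $a$ and $b$ lie in different
trees. The following is a form of~\cite[Lemma 5.1]{Purbhoo}.

\begin{theor}
For any $c_1,\ldots,c_N\in\R^V$, the polynomial
\[
P(z)=\sum_{S\subset\{1,\ldots,N\}}\ga\big((c_s)_{s\in S}\big)
\prod_{s\in S}z_s
\]
is stable.
\end{theor}

\noindent{\bf Proof :}
Let $X=\sum_sz_sc_sc_s^{\rm T}$. By the Cauchy-Binet formula,
$P(z)=\Ex\det(I+X[\pi_F])$. Lemma 1 therefore gives
\[
Z\,P(z)=\int e^{\bpsi(I+X)\psi}\prod_{g\in E}(1+w_g\ph_g).
\]
Since $q_gn_an_b=0$, we have $1+w_g\ph_g=e^{w_gq_g}(1-w_gn_an_b)$. Moreover
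$\sum_gw_gq_g=\bpsi\mathcal{L}\psi$, where $\mathcal{L}$ is the weighted
Laplacian. Insert $\exp(\sum_at_an_a)$ in the integral, so that
multiplication by $n_a$ becomes $\partial/\partial t_a$. Then
\[
Z\,P(z)=\prod_{g=ab\in E}
\Big(1-w_g\frac{\partial^2}{\partial t_a\partial t_b}\Big)
\det\big(I+\mathcal{L}+X+{\rm diag}(t)\big)\Big|_{t=0}.
\]
The polynomial $1-w_gt_at_b$ is stable, because a product of two numbers in
the upper half-plane is never a positive real. Parts (a), (c) and (b) of
Proposition 2 finish the proof.
\qed

We will use two consequences. Let $C$ be a list of vectors, and let $x,x'$
be two more vectors. Differentiating in the variables of $C$, and applying
Proposition 2(d) at the origin, gives
\begin{equation}
\ga(C,x)\,\ga(C,x')\ge\ga(C)\,\ga(C,x,x').
\label{R1}
\end{equation}
For three vectors $c,x,x'$, we may instead give any real value $z$ to the
variable of $c$. This gives
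\begin{multline}
\big(\ga(x)+z\ga(c,x)\big)\big(\ga(x')+z\ga(c,x')\big)\\
\ge\big(1+z\ga(c)\big)\big(\ga(x,x')+z\ga(c,x,x')\big).
\label{R2}
\end{multline}

\section{A correlation theorem for random forests}

The trees of a forest can group three vertices $i,j,v$ in five ways. We call
the corresponding probabilities the {\em three-point law} of $(i,j,v)$, and
denote them by
\begin{gather*}
A=\Prob(i|j|v),\qquad D=\Prob(ijv),\\
B_i=\Prob(i|jv),\qquad B_j=\Prob(j|iv),\qquad B_v=\Prob(ij|v).
\end{gather*}
Here a bar separates vertices lying in different trees. We always assume
$i\ne j$, but we allow $v\in\{i,j\}$. If $v=i$, for instance, then
$A=B_i=B_v=0$.

As an example, join $i,j,v$ to a fourth vertex by edges of weights
$w_1,w_2,w_3$. Then $(A,B_i,B_j,B_v,D)$ is proportional to
\[
(1+w_1+w_2+w_3,\ w_2w_3,\ w_1w_3,\ w_1w_2,\ w_1w_2w_3).
\]
The next inequality is strict for this star. It is an equality for a
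triangle on $i,j,v$.

\begin{lemma}
Every three-point law satisfies
\begin{equation}
AD\ge B_iB_j+B_iB_v+B_jB_v.
\label{three}
\end{equation}
\end{lemma}

\noindent{\bf Proof :}
If $v\in\{i,j\}$ both sides vanish, so assume that the three vertices are
distinct. The inequality is homogeneous. In this proof we therefore let
$A,B_i,B_j,B_v,D$ denote total weights of forests, without dividing by $Z$.
The empty forest shows that $A>0$. Put
\[
\sigma(b)=b_ib_j+b_ib_v+b_jb_v,\qquad
\mathcal{N}=AD-\sigma(B_i,B_j,B_v).
\]
We prove $\mathcal{N}\ge0$ by induction on the number of edges. If $v$ is
isolated, then $B_i=B_j=D=0$ and $\mathcal{N}=0$. Otherwise choose an edge
$g=va$, of weight $w$.

\medskip
\noindent{\bf 1st case : $a\in\{i,j\}$}

Say $a=i$. Adding $g$ to $G-g$ increases $B_j$ by $wA$ and increases $D$ by
$w(B_i+B_v)$. The other three weights do not change. Hence $\mathcal{N}$ is
the same for $G$ and for $G-g$.

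\medskip
\noindent{\bf 2nd case : $a\notin\{i,j\}$}

Let $G_0=G-g$, and let $G_1$ be obtained from $G_0$ by identifying $a$ with
$v$. Each of the five weights for $G$ is that for $G_0$ plus $w$ times that
for $G_1$. We index the quantities for $G_t$ by $t\in\{0,1\}$, and write
$b^{(t)}$ for the triple $(B_i,B_j,B_v)/A$ of $G_t$. Expanding, and using
$D_t/A_t=\mathcal{N}_t/A_t^2+\sigma(b^{(t)})$, we find
\[
\mathcal{N}=\mathcal{N}_0+w^2\mathcal{N}_1
+wA_0A_1\Big(\frac{\mathcal{N}_0}{A_0^2}+\frac{\mathcal{N}_1}{A_1^2}
+\sigma(b)\Big),\qquad b=b^{(1)}-b^{(0)}.
\]
By the induction hypothesis it suffices to show that $\sigma(b)\ge0$.

Let $\al^2+\beta^2=1$, $c=\al\de_i+\beta\de_j$ and
$x=-\beta\de_i+\al\de_j$, so that $c\wedge x=\de_i\wedge\de_j$. We apply
(\ref{R1}) in $G_0$, with $C=(\de_v,c)$ and $x'=\de_a$. In a Gram
determinant, the vector $\de_v$ has the effect of deleting the coordinate of
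the tree of $v$ from the other vectors. The pair $\de_v,\de_a$ gives zero
unless $v$ and $a$ lie in different trees, that is, unless $F$ is a forest
of $G_1$. In that case it deletes both coordinates. Thus, with
\[
\Lambda_t=1+\al^2b_i^{(t)}+\beta^2b_j^{(t)}+(\al+\beta)^2b_v^{(t)},
\]
we have
\begin{align*}
Z_0\,\ga(C)&=A_0\Lambda_0, & Z_0\,\ga(C,x)&=A_0,\\
Z_0\,\ga(C,x')&=A_1\Lambda_1, & Z_0\,\ga(C,x,x')&=A_1.
\end{align*}
So (\ref{R1}) says that $\Lambda_1\ge\Lambda_0$. In other words, the
quadratic form
\[
\al^2b_i+\beta^2b_j+(\al+\beta)^2b_v
\]
is positive semidefinite. Its determinant is
$(b_i+b_v)(b_j+b_v)-b_v^2=\sigma(b)$, which is therefore nonnegative.
\qed

The second lemma controls the effect of identifying two vertices.

\begin{lemma}
Let $\{i,j\}$ and $\{k,l\}$ be different two-element sets of vertices of
$G$. Let $p$ be the probability that $i$ and $j$ lie in different trees. Let
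$G^*$ be obtained by identifying $k$ and $l$ into a vertex $v$, and let
$(A,B_i,B_j,B_v,D)$ be the three-point law of $(i,j,v)$ in $G^*$. Put
$B=B_i+B_j$ and $r=A+B$. Then
\begin{equation}
(r-p+pD)^2\le p(1-p)\,(BD+B_iB_j).
\label{four}
\end{equation}
\end{lemma}

\noindent{\bf Proof :}
We use (\ref{R2}) with
\[
x=\de_i-\de_j,\qquad x'=\de_k-\de_l,\qquad c=\al\de_i+\beta\de_j,
\]
where now $\al+\beta=1$. Let $p'>0$ be the probability that $k$ and $l$ lie
in different trees. Since $c\wedge x=-\de_i\wedge\de_j$, we have
\[
\ga(x)=2p,\qquad\ga(x')=2p',\qquad\ga(c)=1-2\al\beta p,\qquad\ga(c,x)=p.
\]

The three remaining Gram determinants contain $x'$. They vanish unless $k$
and $l$ lie in different trees. Conditionally on this event, $F$ is the
random forest of $G^*$, and $\|x'[\pi_F]\|^2=2$. We may then project the
other vectors orthogonally to $x'[\pi_F]$. This sends the basis vectors of
the trees of $k$ and $l$ to a single vector of squared length $1/2$, and
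fixes the other basis vectors. After projection, the squared norms depend
only on how $i,j,v$ are grouped in $G^*$:
\[
\begin{array}{c|ccccc}
 & i|j|v & i|jv & j|iv & ij|v & ijv\\ \hline
x & 2 & 3/2 & 3/2 & 0 & 0\\
c & \al^2+\beta^2 & \al^2+\beta^2/2 & \al^2/2+\beta^2 & 1 & 1/2\\
c\wedge x & 1 & 1/2 & 1/2 & 0 & 0
\end{array}
\]
Averaging and multiplying by $2p'$ gives
\begin{gather*}
\ga(x,x')=p'(4r-B),\qquad \ga(c,x,x')=p'(2r-B),\\
\ga(c,x')=p'\big(2-4\al\beta r-\beta^2B_i-\al^2B_j-D\big).
\end{gather*}
After division by $p'$, inequality (\ref{R2}) reads
\begin{multline*}
(2+z)\,p\,\big[2(1+z)-z(4\al\beta r+\beta^2B_i+\al^2B_j+D)\big]\\
\ge(1+z-2\al\beta zp)\,\big[2(2+z)r-(1+z)B\big].
\end{multline*}
The terms in $\al\beta pr$ cancel. Next, $\al+\beta=1$ implies
\[
z(2+z)\beta^2+2z(1+z)\al\beta=(1+z)^2-(1+\al z)^2,
\]
and likewise with $\al$ and $\beta$ exchanged. The inequality becomes
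\begin{multline*}
2(1+z)(2+z)(r-p)+z(2+z)pD\\
\le(1+z)^2(1-p)B+p\big[(1+\al z)^2B_i+(1+\beta z)^2B_j\big].
\end{multline*}

Fix a real number $\tau$. For $z\notin\{0,-2\}$, choose $\al$ so that
$1+\al z=(2+z)\tau$. Then $1+\beta z=(2+z)(1-\tau)$. Divide by $(2+z)^2$ and
put $\lambda=(1+z)/(2+z)$, so that $z/(2+z)=2\lambda-1$. We obtain
\[
(1-p)B\,\lambda^2-2(r-p+pD)\,\lambda
+p\big(D+\tau^2B_i+(1-\tau)^2B_j\big)\ge0.
\]
This holds for all real $\lambda\notin\{1/2,1\}$, and so for all real
$\lambda$. The discriminant is therefore nonpositive:
\[
(r-p+pD)^2\le p(1-p)\,B\,\big(D+\tau^2B_i+(1-\tau)^2B_j\big).
\]
If $B=0$ this is (\ref{four}). Otherwise take $\tau=B_j/B$.
\qed

Together, the two lemmas give our main result.

\begin{theor}
Let $e\ne f$ be edges of a finite graph with positive weights, and let
$w=\max(w_e,w_f)$. Then
\[
\rho:=\frac{\Prob(e,f\in F)}{\Prob(e\in F)\,\Prob(f\in F)}
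\le1+\frac1{53+23w}<\frac{54}{53}.
\]
If $e$ and $f$ are not parallel, then also
\[
\rho\le1+\frac{m(1-m)}4,
\]
where $m$ is the probability that $e$ and $f$ lie in the same tree, given
that both belong to $F$.
\end{theor}

\noindent{\bf Remark 1 :}
For the uniform forest, $w=1$ and $\rho\le77/76<1.014$. No universal
constant below $1$ is possible, since a bridge is independent of all other
edges.

\medskip
\noindent{\bf Remark 2 :}
By the second bound, $\limsup\rho\le1$ along any sequence of graphs and
pairs of edges for which $m$ tends to $0$ or to $1$. Adjacent edges have
$m=1$, so we recover Purbhoo's theorem for them.

\medskip
\noindent{\bf Proof of Theorem 2 :}
Parallel edges have $\rho=0$. So let $e=ij$ and $f=kl$ be nonparallel, with
$w_e=w$. We use the notation of Lemma 3 and its proof for the graph
$G-e-f$. Its random forest remains a forest after adding $e$ with
probability $p$, after adding $f$ with probability $p'$, and after adding
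both with probability $p'r$. All three numbers are positive. The four
possible values of $F\cap\{e,f\}$ in $G$ thus have relative weights
\[
1,\qquad w_ep,\qquad w_fp',\qquad w_ew_fp'r.
\]
It follows that
\[
\rho-1=\frac{r-p}{(p+w_fp'r)(1+w_er)}.
\]
If $r\le p$ there is nothing to prove. Assume $r>p$, and put
\[
\eta=\frac1p-1,\qquad\ep=\frac1p-\frac1r,
\]
so that $0<\ep\le\eta$. Dropping the term $w_fp'r$ gives
\begin{equation}
\rho-1\le\frac{\ep}{1/r+w}=\frac{\ep}{1+\eta-\ep+w}.
\label{rho}
\end{equation}

We now bound $\ep$. Note that $m=B/r$ and $1-m=A/r$. Put
\[
d=\frac Dr,\qquad y=\frac{B_iB_j}{r^2}\le\frac{m^2}4,\qquad
\theta=\frac{B_v}{r\eta},\qquad s=1-\theta-m.
\]
From $B_v+D=1-r$ we get $d=\eta(1-\theta)-\ep$. Dividing (\ref{four}) by
$p^2r^2$ gives $(\ep+d)^2\le\eta(dm+y)$, that is,
\begin{equation}
\eta(1-\theta)^2\le dm+y.
\label{I}
\end{equation}
The left side is $(\ep+d)^2/\eta>0$, so $m>0$. Dividing (\ref{three}) by
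$r^2$ gives
\begin{equation}
dm+y\le d-\eta\theta m.
\label{II}
\end{equation}
Chaining (\ref{I}) and (\ref{II}), and substituting the value of $d$, we
obtain
\begin{equation}
\ep\le\eta\,\theta s.
\label{first}
\end{equation}
Hence $m,\theta,s$ are positive numbers with sum one. Substituting the value
of $d$ in (\ref{I}) alone gives $m\ep+\eta s(m+s)\le y$. By (\ref{first}),
\begin{equation}
\ep\Big(m+\frac{m+s}\theta\Big)\le y\le\frac{m^2}4.
\label{second}
\end{equation}
In particular $\ep\le m\theta/4\le m(1-m)/4$. Since (\ref{rho}) implies
$\rho-1\le\ep$, this proves the second assertion.

For the first assertion it is enough, by (\ref{rho}), to show that
\[
\frac1\ep>23\qquad{\rm and}\qquad\frac{1+\eta}\ep>54.
\]
We use twice the Cauchy-Schwarz inequality in the form
\[
\frac{K_1}\theta+\frac{K_2}{1-\theta}\ge\big(\sqrt{K_1}+\sqrt{K_2}\big)^2.
\]
First, (\ref{second}) and $m\le1-\theta$ give
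\[
\frac1\ep\ge\frac{4(1+\theta)}{m\theta}
\ge\frac4\theta+\frac8{1-\theta}\ge12+8\sqrt2>23.
\]
Second, put $\xi=s/m$ and $K=(1+2\xi)^2/\xi\ge8$. Then
$1/m=(1+\xi)/(1-\theta)$. By (\ref{first}) and (\ref{second}),
\begin{align*}
\frac{1+\eta}\ep
&\ge\frac4m+\frac{4(m+s)}{m^2\theta}+\frac1{\theta s}
=\frac1m\Big(4+\frac K\theta\Big)\\
&=(1+\xi)\Big(\frac K\theta+\frac{K+4}{1-\theta}\Big)
\ge(1+\xi)\big(\sqrt K+\sqrt{K+4}\big)^2.
\end{align*}
The last square equals $4K+8-(\sqrt{K+4}-\sqrt K)^2$. Moreover
$(\sqrt{K+4}-\sqrt K)^2\le4/K\le1/2$. Therefore
\[
\frac{1+\eta}\ep\ge(1+\xi)\Big(4K+\frac{15}2\Big)
=\frac4\xi+\frac{55}2+\frac{79}2\,\xi+16\xi^2.
\]
Finally, $16\xi^2\ge9\xi-81/64$, and
$4/\xi+97\xi/2\ge2\sqrt{194}>27.8$. The right side thus exceeds
$27.5+27.8-1.27>54$.
\qed

\section{An obstruction theorem for the stability method}

In this section $V=\{1,2,3,4\}$, $e=12$ and $f=34$. For a partition $\pi$ of
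$V$, let $Q_\pi(y_e,y_f)$ be the generating polynomial of the subsets of
$\{e,f\}$ that create neither a loop nor a cycle when each block of $\pi$ is
contracted to a point. For example,
\[
Q_{12|3|4}=1+y_f,\qquad Q_{13|2|4}=(1+y_e)(1+y_f),\qquad Q_{12|34}=1.
\]
For multiaffine polynomials $Q,Q'$ in $y_e,y_f$ with nonnegative
coefficients, write $Q\preceq Q'$ if the coefficients of $y_e$ and $y_f$ in
$Q$ are at most those in $Q'$, while the coefficients of $1$ and $y_ey_f$ in
$Q$ are at least those in $Q'$.

Purbhoo~\cite[Lemma 6.1]{Purbhoo} showed that the conjecture would follow
from the existence of a matrix $X(z)=\sum_sz_sM_s$, with each $M_s$ positive
semidefinite Hermitian of rank one, and of a linear map
$\Psi:\R[z]\to\R[y_e,y_f]$, satisfying two conditions.
\begin{enumerate}
\item[(I)] $\Psi\det(I+X(z)[\pi])\preceq Q_\pi$ for every partition $\pi$.
\item[(II)] $\Psi$ sends every stable multiaffine polynomial with
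nonnegative coefficients and degree at most four to a stable polynomial.
\end{enumerate}

We test these conditions on the following weights. Let $\omega_\pi=1$ for
the six partitions with three blocks, let $\omega_{12|34}=3/4$, and let
$\omega_\pi=0$ otherwise. Then
\begin{equation}
\sum_\pi\omega_\pi Q_\pi=\frac{27}4+5y_e+5y_f+4y_ey_f.
\label{bad}
\end{equation}

\begin{theor}
For every matrix $X(z)$ of the above form, the polynomial
\[
P(z)=\sum_\pi\omega_\pi\det\big(I+X(z)[\pi]\big)
\]
is stable. Consequently, no pair $(X,\Psi)$ satisfies {\rm(I)} and
{\rm(II)}.
\end{theor}

\noindent{\bf Proof :}
By Lemma 1, applied to the complete graph on $V$,
\[
P(z)=\int e^{\bpsi(I+X(z))\psi}\,\Omega,\qquad
\Omega=\sum_{a<b}\ph_{ab}+\frac34\,\ph_{12}\ph_{34}.
\]
We rewrite $\Omega$ in the orthonormal basis
\begin{align*}
h_0&=\tfrac12(1,1,1,1), & h_1&=\tfrac12(1,1,-1,-1),\\
h_2&=\tfrac1{\sqrt2}(1,-1,0,0), & h_3&=\tfrac1{\sqrt2}(0,0,1,-1).
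\end{align*}
Let $\nu_\al=q_{h_\al}$. The Laplacian of $K_4$ is $4(I-h_0h_0^{\rm T})$, so
\[
\sum_{a<b}q_{ab}=4(\nu_1+\nu_2+\nu_3).
\]
Squaring the identity $\sum_an_a=\sum_\al\nu_\al$, and using the exclusion
principle, gives
\[
\sum_{a<b}n_an_b=\sum_{\al<\beta}\nu_\al\nu_\beta.
\]
Let $\mu$ and $\mu'$ be the elements $q_c$ for $c=(1,1,0,0)/\sqrt2$ and
$c=(0,0,1,1)/\sqrt2$. Then
\[
n_1+n_2=\mu+\nu_2,\qquad n_3+n_4=\mu'+\nu_3,\qquad\mu+\mu'=\nu_0+\nu_1.
\]
Squaring gives $n_1n_2=\mu\nu_2$, $n_3n_4=\mu'\nu_3$ and
$\mu\mu'=\nu_0\nu_1$. Hence
\[
\ph_{12}\ph_{34}=\nu_2\nu_3(2-\mu)(2-\mu')=\nu_2\nu_3(2-\nu_0)(2-\nu_1).
\]
We conclude that $\Omega=u(\nu_0,\nu_1,\nu_2,\nu_3)$, where
\[
u(t)=4(t_1+t_2+t_3)-\sum_{0\le\al<\beta\le3}t_\al t_\beta
+\frac34\,t_2t_3(2-t_0)(2-t_1).
\]

The polynomial $u$ is multiaffine and symmetric in $t_2,t_3$. Expanding its
Rayleigh differences gives
\begin{align*}
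\Delta_{01}u&=(t_2-t_3)^2+\tfrac34\,t_2^2t_3^2,\\
\Delta_{02}u&=\big(t_1+2t_3-\tfrac34t_1t_3\big)^2+\tfrac3{16}\,t_1^2t_3^2,\\
\Delta_{12}u&=\big(4-t_0+t_3-\tfrac34t_0t_3\big)^2
+\tfrac3{16}\,t_3^2(4-t_0)^2,\\
\Delta_{23}u&=\big(4-t_0-2t_1+\tfrac34t_0t_1\big)^2
+\tfrac3{16}\,t_1^2(4-t_0)^2.
\end{align*}
The other two follow by symmetry. So $u$ is stable, by Proposition 2(d). As
in the proof of Theorem 1,
\[
P(z)=u\Big(\frac\partial{\partial t}\Big)
\det\Big(I+X(z)+\sum_\al t_\al h_\al h_\al^{\rm T}\Big)\Big|_{t=0},
\]
and Proposition 2 shows that $P$ is stable.

By the Cauchy-Binet formula, $P$ is multiaffine, has nonnegative
coefficients and has degree at most four. Suppose that (I) and (II) hold,
and write
\[
\Psi P=a_0+a_ey_e+a_fy_f+a_{ef}y_ey_f.
\]
By (I) and (\ref{bad}), we have $a_0\ge27/4$, $a_{ef}\ge4$ and
$0\le a_e,a_f\le5$. By (II) and Proposition 2(d), we have
$a_ea_f\ge a_0a_{ef}$. Thus $25\ge27$, a contradiction.
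\qed

\noindent{\bf Remark :}
The weights $\omega_\pi$ are nonnegative and satisfy the conclusion of
Theorem 1. Yet by (\ref{bad}) their correlation ratio tends to $27/25$ as
$y_e,y_f\to0$. So these two properties of the partition of the four
endpoints cannot imply (\ref{conj}) for any $\Theta<27/25$. The weights do
not come from a graph. After $3$ and $4$ are identified, the three-point law
$(A,B_i,B_j,B_v,D)$ is proportional to $(0,2,2,1,0)$, which Lemma 2
forbids.

\begin{thebibliography}{99}

\bibitem{Abdesselam}
A. Abdesselam, The Grassmann-Berezin calculus and theorems of the
matrix-tree type, Adv. Appl. Math. 33 (2004), 51--70; arXiv:math/0306396.

\bibitem{BCHS}
R. Bauerschmidt, N. Crawford, T. Helmuth and A. Swan, Random spanning
forests and hyperbolic symmetry, Comm. Math. Phys. 381 (2021), 1223--1261.

\bibitem{BCL}
M. Borb\'enyi, P. Csikv\'ari and H. Luo, On the number of forests and
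connected spanning subgraphs, Graphs Combin. 37 (2021), 2655--2678.

\bibitem{BB1}
J. Borcea and P. Br\"and\'en, Applications of stable polynomials to mixed
determinants: Johnson's conjectures, unimodality, and symmetrized Fischer
products, Duke Math. J. 143 (2008), 205--223.

\bibitem{BB2}
J. Borcea and P. Br\"and\'en, Multivariate P\'olya-Schur classification
problems in the Weyl algebra, Proc. London Math. Soc. 101 (2010), 73--104.

\bibitem{Branden}
P. Br\"and\'en, Polynomials with the half-plane property and matroid theory,
Adv. Math. 216 (2007), 302--320.

\bibitem{BH}
P. Br\"and\'en and J. Huh, Lorentzian polynomials, Ann. of Math. 192 (2020),
821--891.

\bibitem{CJSSS}
S. Caracciolo, J. L. Jacobsen, H. Saleur, A. D. Sokal and A. Sportiello,
Fermionic field theory for trees and forests, Phys. Rev. Lett. 93 (2004),
080601.

\bibitem{FM}
T. Feder and M. Mihail, Balanced matroids, Proc. 24th ACM Symposium on
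Theory of Computing (1992), 26--38.

\bibitem{GW}
G. R. Grimmett and S. N. Winkler, Negative association in uniform forests
and connected graphs, Random Structures Algorithms 24 (2004), 444--460.

\bibitem{Gupta}
A. Gupta, Edges of the uniform random forest of $K_n$ are pairwise
negatively correlated for every $n$, arXiv:2609.26134.

\bibitem{HSW}
J. Huh, B. Schr\"oter and B. Wang, Correlation bounds for fields and
matroids, J. Eur. Math. Soc. 24 (2022), 1335--1351.

\bibitem{Kahn}
J. Kahn, A normal law for matchings, Combinatorica 20 (2000), 339--391.

\bibitem{LS}
E. H. Lieb and A. D. Sokal, A general Lee-Yang theorem for one-component and
multicomponent ferromagnets, Comm. Math. Phys. 80 (1981), 153--179.

\bibitem{Pemantle}
R. Pemantle, Towards a theory of negative dependence, J. Math. Phys. 41
(2000), 1371--1390.

\bibitem{Purbhoo}
K. Purbhoo, Negative correlation for spanning forests, arXiv:2612.21051.

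\bibitem{SW}
C. Semple and D. Welsh, Negative correlation in graphs and matroids, Combin.
Probab. Comput. 17 (2008), 423--435.

\bibitem{Stark}
D. Stark, The edge correlation of random forests, Ann. Comb. 15 (2011),
529--539.

\bibitem{Wagner}
D. G. Wagner, Negatively correlated random variables and Mason's conjecture
for independent sets in matroids, Ann. Comb. 12 (2008), 211--239.

\end{thebibliography}

\end{document}
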